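# The O(N) vector model in the large N limit: antisymmetric tensors and the protected operator of the non-linear σ-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(\phi^2)^2$ theory and the non-linear $\sigma$-model have the same critical behaviour to all orders in $1/N$. This equivalence has been questioned because the $\sigma$-model contains a closed $(N-1)$-form, of dimension exactly $N-1$, whose counterpart in four dimensions has dimension $2N-1$. The operator contains $N$ fields and is out of reach of the usual $1/N$ expansion. We calculate its dimension for $N$ large and all $2<d<4$, and find that a single theory reproduces both values. The dimension is $N-1$ to all orders in $1/N$ below a critical dimension $d_c\simeq2.44$, and is lifted at order $N$ above it. Near $d_c$ we identify the $N$-form with which the operator recombines. In a double scaling limit the recombination is governed by supersymmetric quantum mechanics and becomes a smooth crossover.

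## 1 Introduction

The $O(N)$ fixed point can be approached from four dimensions with the $(\phi^2)^2$ theory, or from two dimensions with the non-linear $\sigma$-model. The central result of Zinn-Justin's lectures on vector models is that the two descriptions agree to all orders in $1/N$. The argument applies to operators made of a fixed number of fields.

The equivalence has since been challenged by the last member, $B=B_N$, of the family of differential forms

$$B_k=\phi^{[1}\,{\rm d}\phi^2\wedge\dots\wedge{\rm d}\phi^{k]},\qquad k\le N. \tag{1.1}$$

In the $\sigma$-model $B$ is the pull-back of the volume form of the sphere. It is closed, and thus has dimension $N-1$ to all orders in $d-2$. Near four dimensions it is not closed and its dimension is close to $2N-1$.

To pass from one value to the other, $B$ must recombine with a pseudoscalar $N$-form of dimension $N$. No such operator is found in perturbation theory, and De Cesare and Rychkov have argued that the two fixed points are probably distinct. The $1/N$ expansion has not been able to decide the question, since $B$ becomes infinitely heavy when $N\to\infty$.

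We therefore take the large $N$ limit at fixed $\alpha=k/N$, and obtain three results.

(i) The dimension of $B_k$ is $\Delta_k=NF(\alpha,d)+O(1)$, where $F$ is the stationary value of an explicit function (2.7) of two variables. It is analytic for $0\le\alpha<1$ and $2<d<4$.

(ii) There is a unique dimension $d_c$, with $2<d_c<3$, such that $F(1,d)=1$ for $2<d\le d_c$. For $d_c<d<4$, $F(1,d)$ is analytic and larger than one, and it tends to 2 as $d\to4$.

(iii) For $d<d_c$, $\Delta_B=N-1$ to all orders in $1/N$. In a region $|d-d_c|\sim N^{-2/3}$, the difference $\Delta_B-(N-1)$ is given by the scaling function (4.9).

The framework is that of the $1/N$ expansion itself: steepest descent in the dimensionally continued theory. Within it, the saddle point equations are analyzed without approximation. Decimal values come from summing convergent series by hand, and no argument depends on them.

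### Bibliographical Notes

The equivalence at large $N$ is derived in section 4 of

J. Zinn-Justin, *Vector models in the large N limit: a few applications*, hep-th/9810198.

The protected operator was pointed out by

R.A. Jones, PhD thesis, MIT (2024),

after doubts based on topological defects had been raised in

A. Nahum, J.T. Chalker, P. Serna, M. Ortuño and A.M. Somoza, *Phys. Rev.* X5 (2015) 041048.

The closest earlier work is

F. De Cesare and S. Rychkov, arXiv:2505.21611 and arXiv:2602.10194.

The first article formulates the problem and lists the possible scenarios, recombination among them. The second calculates at one loop, for $N=3,4$, the dimensions of the lightest candidate $N$-forms, and concludes that recombination is unlikely.

A recent numerical comparison of the two expansions is

A.M. Shalaby, arXiv:2611.40136.

## 2 Antisymmetric tensors in the large N limit

### 2.1 Dimensional continuation

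In the critical domain both models reduce to the action

$$S(\phi,\lambda)=\frac12\int{\rm d}^dx\,\big[(\partial_\mu\phi)^2+\lambda(\phi^2-1/t)\big]. \tag{2.1}$$

The $(\phi^2)^2$ theory has an additional $\lambda^2$ term, which is irrelevant for $d<4$. After integration over $\phi$, setting $t=t_c$ amounts to subtracting from ${\rm tr}\ln(-\nabla^2+\lambda)$ its term linear in $\lambda$. For $d<4$ this removes the only divergence.

*Anticommuting coordinates.* The form $B_k$ has many more indices than there are dimensions, and is defined by dimensional continuation. In the Schwinger representation, a Feynman integral depends on the underlying space only through $d$ and the scalar products of external vectors. We may therefore replace $\mathbb R^d$ by a space with $d+2$ commuting coordinates $y$ and two anticommuting coordinates $\theta,\bar\theta$:

$$x^2=y^2+\bar\theta\theta,\qquad \nabla^2=\nabla_y^2-4\partial_\theta\partial_{\bar\theta},\qquad \nabla^2x^2=2d .$$

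In this space a form of any degree has a non-vanishing component with all indices equal to $\theta$. For $B_k$ this component is

$$\sum_{a=1}^k\pm\,\phi^a\prod_{b\le k,\ b\ne a}\partial_\theta\phi^b .$$

It is invariant under rotations of $y$.

We call $D$ the generator of dilatations, and $J$ the generator which counts the indices $\theta$ minus the indices $\bar\theta$. On this component $J$ is the degree of the form.

### 2.2 The large N action

We insert the component at $y=0$ and its conjugate at $y=\infty$. At fixed $\lambda$ the $N$ fields are independent and gaussian, with propagator $G_\lambda$.

Wick's theorem gives $g^{k-2}$, where $g=\partial_{\bar\theta}\partial_{\theta'}G_\lambda(x,x')$ joins the two insertions. This is multiplied by a factor quadratic in $G_\lambda$, which does not affect the saddle point. At order $N$ the action is thus

$$S_N(\lambda)=N\big[\tfrac12\,{\rm str}\ln(-\nabla^2+\lambda)-\alpha\ln g\big], \tag{2.2}$$

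where str denotes the supertrace and the subtraction is understood.

*The saddle point.* The insertions respect rotations of $y$ and, up to normalization, $D$ and $J$. The general field with these symmetries is

$$\lambda=\frac{w-d^2/4}{y^2}-\kappa\,\frac{\bar\theta\theta}{y^4}, \tag{2.3}$$

with two constants $w,\kappa$. The gradient of $S_N$ at an invariant field is invariant, so it suffices to make $S_N$ stationary with respect to $w$ and $\kappa$.

*The determinant.* Set $A=-\nabla_y^2+(w-d^2/4)/y^2$. On the odd components of $\phi$, the operator $-\nabla^2+\lambda$ reduces to $A$. On the even components it acts as

$$f+\bar\theta\theta\,h\ \mapsto\ (Af+4h)+\bar\theta\theta\,(Ah-\kappa f/y^4).$$

The superdeterminant is therefore $\det(A^2+4\kappa/y^4)/(\det A)^2$.

We set $|y|={\rm e}^\tau$ and expand on the harmonics of the sphere $S^{d+1}$. The harmonics of degree $L$ have multiplicity

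$$n_L=\frac{(2L+d)\,\Gamma(L+d)}{L!\,\Gamma(d+1)},\qquad n_0=1,\quad n_1=d+2 .$$

With the notation

$$w_L=w+L(L+d),\qquad \mu_L=L+d/2,$$

one has $A={\rm e}^{-2\tau}[w_L-(\partial_\tau+d/2)^2]$. The value $w_L=\mu_L^2$ corresponds to $\lambda=0$.

The odd components scale as $|y|^{-d/2\pm\sqrt{w_L}}$. They are fermionic oscillators of frequency $\sqrt{w_L}$, and each $L$ contributes $-n_L\sqrt{w_L}$ to the zero-point energy. The propagator $g$ involves only $L=0$, and decays as ${\rm e}^{-T\sqrt w}$ over an interval $T$ of $\tau$.

For the even components we write $f=|y|^{1-d/2}{\rm e}^{i\omega\tau}$. The operator $A^2+4\kappa/y^4$ then yields the polynomial

$$|w_L-(1+i\omega)^2|^2+4\kappa=(\omega^2+\omega_+^2)(\omega^2+\omega_-^2),$$

with

$$\omega_+^2+\omega_-^2=2(w_L+1),\qquad \omega_+^2\omega_-^2=(w_L-1)^2+4\kappa .$$

The zero-point energy is $\frac12(\omega_++\omega_-)=\sqrt{z_L}$, where

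$$z_L=\tfrac12(w_L+1+s_L),\qquad s_L=\sqrt{(w_L-1)^2+4\kappa}. \tag{2.4}$$

Equivalently, $z_L$ is the larger root of

$$(z_L-w_L)(z_L-1)=\kappa. \tag{2.5}$$

For $\kappa$ small, $\sqrt{z_L}=\max(1,\sqrt{w_L})+\frac12\kappa\rho(w_L)+O(\kappa^2)$, with

$$\rho(v)=\frac1{\sqrt v\,(v-1)}\quad(v>1),\qquad \rho(v)=\frac1{1-v}\quad(v<1). \tag{2.6}$$

The term of the determinant linear in $\lambda$, which has to be subtracted, is thus $\frac12\kappa\sum_L n_L\rho(\mu_L^2)$.

Collecting all contributions we find $S_N=NTE$, with

$$\boxed{\begin{aligned}E(w,\kappa)&=(\alpha-1)\sqrt w+\Phi(w,\kappa),\\ \Phi(w,\kappa)&=\sqrt{z_0}-\frac\kappa2\rho(\mu_0^2)+\sum_{L\ge1}n_L\Big[\sqrt{z_L}-\sqrt{w_L}-\frac\kappa2\rho(\mu_L^2)\Big].\end{aligned}} \tag{2.7}$$

The two-point function decays as ${\rm e}^{-\Delta_kT}$. Hence $\Delta_k=NF+O(1)$, where $F(\alpha,d)$ is the stationary value of $E$.

*Remarks.*

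(i) The general term of the series is $O(L^{d-5})$, locally uniformly. For $2<d<4$, $\Phi$ is therefore analytic in $w,\kappa,d$ as long as $w_1>0$ and no $s_L$ vanishes.

(ii) For $\alpha=1$ the term $\sqrt w$ disappears, because the $N$ oscillators $\partial_\theta\phi^a$ are then all filled. The point $w=0$ is regular, and $w$ may be negative.

### Bibliographical Notes

Treating an insertion of order $N$ fields by steepest descent is an idea from the study of large charges:

L. Alvarez-Gaumé, D. Orlando and S. Reffert, arXiv:1909.02571; S. Giombi and J. Hyman, arXiv:2011.11622.

Equation (2.2) is modelled on the second article, which deals with symmetric tensors without derivatives.

The replacement of $d$ by $d+2$ commuting and two anticommuting dimensions is due to

G. Parisi and N. Sourlas, *Phys. Rev. Lett.* 43 (1979) 744.

For its use in conformal theories see

A. Kaviraj, S. Rychkov and E. Trevisani, arXiv:1912.01617.

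## 3 Discussion of the saddle point equations

We consider $\kappa\ge0$ and $w>-d$, with $w>0$ when $\alpha<1$. The solution that starts from $\lambda=0$ at $\alpha=0$ will be seen to remain in this domain.

### 3.1 Convexity properties

*The variable $\kappa$.* Differentiating (2.7) we obtain

$$2\Phi_\kappa=\sum_{L\ge0}n_L\Big[\frac1{s_L\sqrt{z_L}}-\rho(\mu_L^2)\Big]. \tag{3.1}$$

Each term decreases strictly with $\kappa$ and has a negative limit. Therefore $\Phi_{\kappa\kappa}<0$, and $\Phi$ has a unique maximum $\kappa(w)$ on $\kappa\ge0$. This maximum is at positive $\kappa$ exactly when

$$R(w)\equiv2\Phi_\kappa(w,0)=\sum_{L\ge0}n_L\big[\rho(w_L)-\rho(\mu_L^2)\big] \tag{3.2}$$

is positive. The function $R$ is positive for $1\le w<d^2/4$, vanishes at $d^2/4$, and is negative beyond. There is thus no saddle point with $w>d^2/4$.

*A direction of convexity.* At a point where $\kappa>0$, set $t_L=z_L-1$. Then $t_L>t_0>0$ for $L\ge1$. Consider the straight line $(w+u,\ \kappa-t_0u)$. By (2.5), $z_0$ is constant along it.

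Differentiating (2.5) twice with respect to $u$, for $L\ge1$, gives

$$z_L'=\frac{t_L-t_0}{s_L},\qquad z_L''=\frac{2z_L'(1-z_L')}{s_L}.$$

Since $s_L=t_L+(z_L-w_L)>t_L$, we have $0<z_L'<1$ and $z_L''>0$. Using $z_L>w_L$ we find

$$\big(\sqrt{z_L}-\sqrt{w_L}\big)''=\frac{z_L''}{2\sqrt{z_L}}-\frac{z_L'^2}{4z_L^{3/2}}+\frac1{4w_L^{3/2}}>0 .$$

The other terms of $\Phi$ are linear in $u$. The matrix of second derivatives of $\Phi$ thus has one positive and one negative direction, and

$$\Phi_{ww}\Phi_{\kappa\kappa}-\Phi_{w\kappa}^2<0\qquad(\kappa>0). \tag{3.3}$$

*The reduced potential.* Define $V(w)=\Phi(w,\kappa(w))$ for $-d\le w\le d^2/4$. Its derivative $V'=\Phi_w(w,\kappa(w))$ is continuous.

Where $R>0$, equation (3.3) gives $V''=\Phi_{ww}-\Phi_{w\kappa}^2/\Phi_{\kappa\kappa}>0$. Where $R\le0$ and $w<1$, one has $\kappa(w)=0$ and $V=1$. Hence $V$ is convex.

At the end points,

$$V'(d^2/4)=1/d,\qquad V'(-d)<0. \tag{3.4}$$

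To verify the inequality, note that $\partial_wz_L=\frac12[1+(w_L-1)/s_L]$ lies between 0 and 1. All terms with $L\ge1$ in $\Phi_w$ are therefore negative. At $w=-d$, where $w_1=1$, the term $L=1$ is less than $-n_1/4$, while the term $L=0$ is less than $1/4$.

### 3.2 The critical dimension

It remains to find the sign of $R$ for $-d<w<1$. We write $R=U-\rho_0$, with

$$\rho_0=\frac8{d(d^2-4)},\qquad U=\frac1{1-w}+\sum_{L\ge1}r_L,\qquad r_L=n_L\big[\rho(w_L)-\rho(\mu_L^2)\big]>0. \tag{3.5}$$

The function $R$ is strictly convex on this interval and diverges at both ends. We call $m(d)$ its minimum.

*Existence of a zero.* When $d\to2$, $\rho_0$ diverges while $U(0)$ remains finite. Thus $m<0$ near two dimensions.

For $d=3$, $\rho_0=8/15$. If $w\ge-7/8$, then $1/(1-w)\ge\rho_0$. If $w<-7/8$, then $r_1>5[\rho(25/8)-\rho(25/4)]>0.9$. Thus $m(3)>0$.

*Uniqueness.* Let $\partial$ denote the derivative with respect to $d$ at fixed $w_1$. With $a_L=(L-1)(L+d+1)$,

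$$r_L=n_L\int_{w_1}^{\mu_1^2}|\rho'(v+a_L)|\,{\rm d}v .$$

Both $n_L$ and $\mu_1^2$ increase with $d$.

For $v>1$ set $b=1/(2v)+1/(v-1)$, so that $|\rho'|=b\rho$ and $\rho''=(b^2-b')\rho$. The inequalities $b\le3/[2(v-1)]$ and $-b'\le b/(v-1)$ give

$$\rho''\le\frac5{2(v-1)}\,|\rho'| .$$

Since $w_1>1$, it follows that $\partial r_1>0$ and, for $L\ge2$,

$$\partial\ln r_L\ge-\frac{5(L-1)}{2a_L}=-\frac5{2(L+d+1)}>-\frac12 .$$

The first term of $U$ has logarithmic derivative $-1/(1-w)$. At a zero of $R$ this is larger than $-\rho_0$, because $1/(1-w)<U=\rho_0$. At such a zero, therefore,

$$-\partial\ln U\le\max(\rho_0,\tfrac12)<\frac{3d^2-4}{d(d^2-4)}=-\partial\ln\rho_0 .$$

Hence $\partial R>0$ at every zero of $R$, and $m'>0$ at every zero of $m$.

We conclude that $m$ has exactly one zero $d_c$ in $(2,4)$, that $d_c<3$, and that $m'(d_c)>0$. For $d<d_c$, $R$ has two zeros $w_-<w_+$ in $(-d,1)$. At $d_c$ they merge into a double zero $w_c$:

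$$R(w_c)=R'(w_c)=0. \tag{3.6}$$

*Numerical values.* Take $d=2.44$ and $w=-0.1$. Then $\rho_0=1.6783$, and

$$r_1,\dots,r_5=0.5291,\ \ 0.1133,\ \ 0.0476,\ \ 0.0256,\ \ 0.0156 .$$

The remaining terms sum to $0.052$, as one finds by expanding them in $w-d^2/4$ and using (3.11) below. This gives $R=0.014$, and similarly $R'=0.043$ and $R''=2.12$.

Newton's method then yields

$$d_c\simeq2.437,\quad w_c\simeq-0.12,\quad m'\simeq5.1,\quad R''\simeq2.06,\quad Z\equiv-\Phi_{\kappa\kappa}(w_c,0)\simeq1.15. \tag{3.7}$$

### 3.3 The solutions

*The case $\alpha<1$.* The remaining saddle point equation is

$$V'(w)=\frac{1-\alpha}{2\sqrt w}.$$

The l.h.s. is non-decreasing. The r.h.s. decreases from $+\infty$ at $w=0$ to $(1-\alpha)/d$ at $w=d^2/4$. By (3.4) there is exactly one solution.

At the solution $V'>0$, so it lies outside $[w_-,w_+]$ and satisfies $\Phi_\kappa=0$. It is non-degenerate by (3.3), or for $\alpha=0$ because $\Phi_{ww}+1/(4w^{3/2})=0$ and $\Phi_{w\kappa}\ne0$.

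Therefore $F(\alpha,d)$ is analytic for $0\le\alpha<1$ and $2<d<4$. Its Taylor series in $\alpha$ collects the terms $k^{j+1}/N^j$ of the ordinary $1/N$ expansion of $\Delta_k$.

*The case $\alpha=1$, $d>d_c$.* Now $R>0$ for all $w<d^2/4$, and $V$ is strictly convex. By (3.4) the equation $V'=0$ has one solution. It has $\kappa>0$ and is analytic in $d$. Moreover

$$F(1,d)>\Phi(w,0)\ge1 .$$

*The case $\alpha=1$, $d\le d_c$.* Now $V'$ vanishes exactly on $[w_-,w_+]$, where $\kappa=0$. The equation $\Phi_\kappa=0$ selects the end points. There are two saddle points $(w_\pm,0)$, and at both $E=1$ exactly.

*The neighbourhood of $d_c$.* Write $\Phi=1+\kappa\,\Psi$, where $\Psi=\frac12R(w)-\frac12Z\kappa+\dots$ is analytic. For $\kappa\ne0$ the saddle point equations are $\Psi_w=0$ and $\Psi+\kappa\Psi_\kappa=0$.

Their jacobian at $(w_c,0)$ is $-ZR''/2\ne0$. They therefore have an analytic solution, with $\kappa\sim m(d)/2Z$. For $d>d_c$ it is the solution found above. The three saddle points thus meet at $d_c$, and

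$$\boxed{F(1,d)=1\quad(2<d\le d_c),\qquad F(1,d)-1\sim\frac{m'^2}{8Z}\,(d-d_c)^2\quad(d\to d_c^+).} \tag{3.8}$$

The coefficient is approximately $2.8$.

### 3.4 Comparison with perturbative results

*Dimension $d=2+\varepsilon$.* Here $\rho_0\sim1/\varepsilon$. Setting $w=1+\varepsilon v$ and $\kappa=\varepsilon^2\hat\kappa$, we find

$$E=\alpha+\varepsilon\Big[\tfrac12\alpha v+\tfrac14\big(\sqrt{v^2+4\hat\kappa}-v\big)-\tfrac12\hat\kappa\Big]+O(\varepsilon^2).$$

The saddle point is $v=1-2\alpha$, $\hat\kappa=\alpha(1-\alpha)$, and

$$F=\alpha+\tfrac12\varepsilon\,\alpha(1-\alpha)+O(\varepsilon^2). \tag{3.9}$$

At $\alpha=1$ this solution becomes $(w_+,0)$, which is therefore the saddle point of the $\sigma$-model. The protected value $F=1$ has been obtained without using the closure of $B$.

*Order $1/N$ in all dimensions.* At order $1/N$ the dimension of $B_k$ contains only one-body and two-body terms. Every pair of fields in $B_k$ is in the state created by the $O(N)$ current or by its derivative. Current conservation fixes the energy of such a pair to be $-\eta$. Hence

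$$\Delta_k=\frac{kd}2-1-k(k-2)\frac{\eta_1}{2N}+\dots,\qquad \eta_1=-\frac{2(4-d)\,\Gamma(d-1)\sin(\pi d/2)}{\pi d\,\Gamma^2(d/2)}, \tag{3.10}$$

where $\eta=\eta_1/N$ is the known exponent. The coefficient of $\alpha^2$ in $F$ must thus be $-\eta_1/2$.

Expanding (2.7) around $w=d^2/4$, $\kappa=0$, we find instead the expression $2\Phi_{\kappa\kappa}/(d^2R'^2)$, with

$$R'=-\sum_Ln_L\frac{3\mu_L^2-1}{2\mu_L^3(\mu_L^2-1)^2},\qquad \Phi_{\kappa\kappa}=-\sum_Ln_L\frac{5\mu_L^2-1}{4\mu_L^3(\mu_L^2-1)^3}.$$

Both sums follow from Euler's beta integral, continued in $d$, in the form

$$I(X)\equiv\sum_L\frac{n_L}{\mu_L(\mu_L^2-X)}=\frac{\Gamma(\frac d2+\sqrt X)\,\Gamma(\frac d2-\sqrt X)}{\Gamma(d+1)\sin(\pi d/2)}\,\frac{\sin\pi\sqrt X}{\sqrt X}.$$

Partial fractions and $I(1)=0$ give

$$\begin{aligned}R'&=\tfrac12I(0)-I'(1)=\frac{d-1}{d-2}\,I(0),\\ \Phi_{\kappa\kappa}&=-\tfrac14\big[I(0)+I'(1)+2I''(1)\big]=\frac{(d-1)(4-d)}{2(d-2)^2}\,I(0).\end{aligned} \tag{3.11}$$

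The coefficient of $\alpha^2$ is $(4-d)/[d^2(d-1)I(0)]$. This equals $-\eta_1/2$ for all $d$, as required.

*Dimension $d=4-\varepsilon$.* The series (2.7) now has a pole, $-\kappa(w-d^2/4)/16\varepsilon$. The saddle point is $\kappa\sim4\alpha\varepsilon$, $w\to4$. By (3.11), $\Phi_{\kappa\kappa}\to-1/32$, and

$$F=\alpha\big(2-\tfrac12\varepsilon\big)-\tfrac14\alpha^2\varepsilon^2+O(\varepsilon^3). \tag{3.12}$$

At $\alpha=1$ we recover the operator of dimension $2N-1$. The solution found for $d>d_c$ is therefore the continuation of the $4-\varepsilon$ expansion.

*Remark.* For $\alpha\to1$, $F(\alpha,d)$ tends to the minimum of $V$ on $w\ge0$. This is $F(1,d)$ unless the saddle point for $\alpha=1$ has $w<0$, which happens in an interval around $d_c$. The identification of $B$ is not affected. It is made near $d=2$ and $d=4$, where $w>0$, and is then continued in $d$ at $k=N$, where $w=0$ is a regular point.

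## 4 The 1/N corrections and the double scaling limit

We now take $k=N$ and study the fluctuations around the saddle points with $\kappa=0$.

### 4.1 Supersymmetric form of the action

It is convenient to use $H=D-J$ as hamiltonian. On a $p$-form it equals $\Delta-p$. It commutes with the translation $Q=\partial_\theta$, which is a component of the exterior derivative.

With this choice the oscillators $\partial_\theta\phi^a$ have frequencies $\sqrt{w_L}-1$. For $w<1<w_1$, exactly the $N$ oscillators with $L=0$ are filled in the ground state. The pseudoscalar sector is thus described by the functional integral on the cylinder, without insertions.

Let $w$ and $\kappa$ in (2.3) depend on $\tau$ and on the point $\Omega$ of $S^{d+1}$, whose volume we normalize to one. Define

$$\hat A=w-\nabla_\Omega^2-(\partial_\tau+1)^2,\qquad G=\hat A^{-1},\qquad C=(\hat A^\dagger\hat A)^{-1}.$$

The odd components of $\phi$ now have the operator $\hat A$, and the even ones $\hat A^\dagger\hat A+4\kappa$. Up to the subtraction, the action is $\frac N2{\rm tr}\ln(1+4\kappa C)$. For constant fields it equals $NT(\Phi-1)$. Its expansion in $\kappa$ reads

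$$S_N=N\Big[\int\kappa\,{\cal G}(w)-\tfrac12\int\kappa\,{\cal Z}\kappa+\int\bar c\,{\cal K}c+\dots\Big], \tag{4.1}$$

with

$${\cal G}(x)=2C(x,x)-{\rm const.},\qquad {\cal Z}(x,x')=8C^2(x,x'),$$

$${\cal K}(x,x')=\frac{\delta{\cal G}(x)}{\delta w(x')}=-4G(x,x')\,C(x,x').$$

Here $c=y^2\partial_\theta\lambda$ and $\bar c$ are the odd components of $\lambda$, and $c$ has $J=1$. Their kernel is fixed by invariance under $Q$, which with a suitable normalization of $\bar c$ acts as $w\mapsto c$, $\bar c\mapsto\kappa$.

For constant $w$ one has $\hat A^\dagger-\hat A=4\partial_\tau$, and hence $G-G^\dagger=4\partial_\tau C$. It follows that ${\cal K}-{\cal K}^\dagger=-\partial_\tau{\cal Z}$. On modes ${\rm e}^{i\omega\tau}$ of angular momentum $\ell$ this becomes

$${\rm Im}\,{\cal K}_\ell(\omega)=-\tfrac12\,\omega\,{\cal Z}_\ell(\omega). \tag{4.2}$$

### 4.2 Zero modes and quantum numbers

Let $\Pi_L(\Omega,\Omega')$ be the projector on harmonics of degree $L$. It is a Gegenbauer polynomial of index $d/2$. For positive index, products of these polynomials have expansions

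$$\Pi_L\Pi_{L'}=\sum_\ell\gamma^\ell_{LL'}\Pi_\ell\quad{\rm with}\quad\gamma^\ell_{LL'}\ge0 .$$

*Non-zero frequency.* The Fourier components of $C$ are positive, so ${\cal Z}_\ell(\omega)>0$. By (4.2), ${\cal K}_\ell(\omega)$ does not vanish for real $\omega\ne0$.

For $|\omega|$ large, ${\cal K}$ approaches the flat space integral

$$-4\int\frac{{\rm d}^{d+2}q}{q^4(p+q)^2}\propto-|\omega|^{d-4}.$$

Its phase then tends to $\pi$.

*Zero frequency.* For static fields, ${\cal G}$ is, up to a constant, the diagonal element of $\frac12\rho(w-\nabla^2_\Omega)$. First order perturbation theory gives

$${\cal K}_\ell(0)=\frac12\sum_{L,L'}\gamma^\ell_{LL'}\,\frac{\rho(w_L)-\rho(w_{L'})}{w_L-w_{L'}},\qquad {\cal K}_0(0)=\tfrac12R'(w), \tag{4.3}$$

where the ratio means $\rho'(w_L)$ when $L=L'$.

For $v>1$ one has $|\rho'(v)|>\rho^2(v)$. Since

$$R'=\rho^2(w)-\sum_{L\ge1}n_L|\rho'(w_L)|,$$

the condition $R'\ge0$ implies $\rho(w)>\rho(w_1)$. All ratios in (4.3) are then negative, except the one with $L=L'=0$, which contributes only to $\ell=0$. Therefore

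$${\cal K}_\ell(0)<0\qquad(\ell\ge1). \tag{4.4}$$

This holds at $w_+$ for all $d\le d_c$, and by continuity at $w_-$ for $d$ close to $d_c$. The saddle point $w_+$ thus has no zero mode for $d<d_c$. At $d_c$ the only zero mode is $\ell=\omega=0$.

*The energy.* The gaussian integral over $w,\kappa$ gives $1/|\det{\cal K}|$, and the one over $c,\bar c$ gives $\det{\cal K}$. They cancel.

Moreover $Q$ acts linearly and pairs all fields, so the action is a $Q$-variation. Its derivative with respect to $N$ has vanishing expectation value, and there are no higher order corrections. Hence $H=0$ to all orders in $1/N$.

*The degree of the form.* Add $aJ$ to $H$. A fermion with $J=1$ and kernel $K$ then contributes to the energy

$$-\int\frac{{\rm d}\omega}{2\pi}\ln K(\omega+ia).$$

Differentiating at $a=0$, we see that its contribution to $J$ is the winding number of $K(\omega)$ as $\omega$ runs over the real axis.

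For $K=w_L-(1+i\omega)^2$ this number is 1 if $w_L<1$ and 0 otherwise. This reproduces the charge $N$ of the filled oscillators.

The curve ${\cal K}_\ell(\omega)$ starts and ends along the negative real axis. By (4.2) it lies above the real axis for $\omega<0$ and below it for $\omega>0$. Its winding number is therefore 0 if ${\cal K}_\ell(0)<0$, and $-1$ if ${\cal K}_\ell(0)>0$.

Using (4.4) and $R'(w_-)<0<R'(w_+)$, we obtain, to all orders in $1/N$,

$$\begin{aligned}w_+:&\quad p=\Delta=N-1\qquad(2<d<d_c),\\ w_-:&\quad p=\Delta=N\qquad\qquad(d<d_c,\ d\ \text{close to}\ d_c).\end{aligned} \tag{4.5}$$

The first state is $B$, and the exact $\sigma$-model result is recovered including the term $-1$. The second is a pseudoscalar $N$-form of dimension $N$. It has precisely the quantum numbers required for recombination.

### 4.3 The double scaling limit

Near $d_c$ only the mode $\ell=0$ at low frequency has large fluctuations. The other modes have propagators of order $1/N$ and can be integrated out. They preserve $Q$ and modify the coefficients, $d_c$ among them, only at order $1/N$.

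From (3.2) and (4.2), ${\cal G}=\frac12R(w)-\frac12Z\dot w+\dots$ for slowly varying fields. The action (4.1) becomes

$$S_N=\frac N2\int{\rm d}\tau\,\big[\kappa(R-Z\dot w)-Z\kappa^2+\bar c\,(R'-Z\partial_\tau)\,c\big], \tag{4.6}$$

with

$$R=m'(d-d_c)+\tfrac12R''(w_c)(w-w_c)^2 .$$

All these terms are of order one if

$$w-w_c\sim N^{-1/3},\qquad \kappa\sim d-d_c\sim N^{-2/3},\qquad \tau\sim N^{1/3}.$$

Terms with more derivatives or more fields are smaller by at least $N^{-1/3}$.

We integrate over imaginary $\kappa$ and real $w$. This is the steepest descent contour of the saddle point for $d>d_c$, since there $\Phi_{\kappa\kappa}<0$ and $V''>0$.

The integral over $\kappa$ gives the lagrangian $N(Z\dot w-R)^2/8Z$, and (4.6) becomes supersymmetric quantum mechanics. By (4.5) its two sectors have degrees $N-1$ and $N$. In the first,

$$H=\frac2{NZ}\Big(-\partial_w+\frac N4R\Big)\Big(\partial_w+\frac N4R\Big). \tag{4.7}$$

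We rescale

$$w-w_c=2(NR'')^{-1/3}q,\qquad \xi=\tfrac12m'\,(R'')^{-1/3}N^{2/3}(d-d_c),$$

and call $e(\xi)$ the lowest eigenvalue of

$$h=-\partial_q^2+(\xi+q^2)^2-2q. \tag{4.8}$$

For $N\to\infty$ at fixed $\xi$ we obtain

$$\boxed{\Delta_B=N-1+\frac{(R'')^{2/3}}{2Z}\,N^{-1/3}\,e(\xi)+O(N^{-2/3}).} \tag{4.9}$$

Numerically the prefactor is $0.70$, and $\xi\simeq2.0\,N^{2/3}(d-d_c)$.

*Discussion.* The eigenvalue $e(\xi)$ is simple and hence analytic for real $\xi$. It is strictly positive, because the would-be zero mode $\exp(-\xi q-q^3/3)$ is not normalizable.

For $\xi\to+\infty$, $e\sim\xi^2$, and (4.9) reproduces (3.8).

For $\xi\to-\infty$ the potential has two wells, which are the saddle points $w_\pm$. The known one-instanton result for this hamiltonian is

$$e(\xi)\sim\frac2\pi\,|\xi|^{1/2}\exp\Big(-\frac83|\xi|^{3/2}\Big). \tag{4.10}$$

On this side $\Delta_B-(N-1)$ is of order $\exp[-7.6\,N(d_c-d)^{3/2}]$. The two forms (4.5) have recombined by tunnelling, and the $N$-form has become ${\rm d}B$.

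*Remark.* A theory in non-integer dimension is known only through its expansions. The expansion of (4.9) for large positive $\xi$ gives the leading singularities at $d_c$ of the $1/N$ series, and does not depend on the contour. The exponentially small term (4.10) does depend on the contour specified above, which is the prescription by which we sum that series.

### Bibliographical Notes

Supersymmetric quantum mechanics, its breaking by a cubic superpotential, and the relation between Morse index and form degree are due to

E. Witten, *Nucl. Phys.* B188 (1981) 513; *J. Diff. Geom.* 17 (1982) 661.

Actions of the form (4.1) are familiar from stochastic equations:

G. Parisi and N. Sourlas, *Nucl. Phys.* B206 (1982) 321.

For the instanton result (4.10) see

P. Salomonson and J.W. van Holten, *Nucl. Phys.* B196 (1982) 509; U.D. Jentschura and J. Zinn-Justin, hep-ph/0405279.

The positivity of $\gamma^\ell_{LL'}$ follows from Dougall's formula. See

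G.E. Andrews, R. Askey and R. Roy, *Special Functions* (Cambridge, 1999), section 6.8.

The method of section 4.3 follows the treatment of double scaling limits in

G. Eyal, M. Moshe, S. Nishigaki and J. Zinn-Justin, *Nucl. Phys.* B470 (1996) 369.

## 5 Conclusions

The large $N$ equivalence between the $(\phi^2)^2$ theory and the non-linear $\sigma$-model extends to the operator that appeared to contradict it. The single action (2.1) gives $\Delta_B=N-1$ for $d<d_c$. For $d>d_c$ it gives the continuation of the $4-\varepsilon$ result, and the two branches join at $d_c\simeq2.44$. For $N$ large, recombination therefore takes place, and it does so below three dimensions.

This is consistent with the observation that an exactly closed form cannot be continued analytically into one that is not closed. Below $d_c$ the form is closed to all orders in $1/N$. In the scaling region, where we can go further, it is closed only up to an exponentially small term. Its partner belongs to a second saddle point, $w_-$, which stays at a finite distance from the perturbative one as $d\to2$. This suggests why the partner is absent from the operators constructed in perturbation theory.

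Some questions remain open. We have followed $B$ by continuity from two and from four dimensions, and have not classified the saddle points with less symmetry. The tunnelling amplitude has been calculated only near $d_c$. Finally, the calculation requires $N$ large, and does not decide whether the same mechanism operates for $N=3$ or $4$.
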